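\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\OO{{\mathcal O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{2-torsion points on theta divisors via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the theorem of Pareschi and Salvati Manni that a theta divisor on a $g$-dimensional abelian variety misses at least $3^g$ of the 2-torsion points, with equality only for symmetric theta divisors on products of elliptic curves. The number $3^g$ appears as $h^0(3\Theta)$. The proof applies unchanged to $n$-torsion points, in any characteristic not dividing $n$.
\end{abstract}

\maketitle

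\section{Introduction}

Let $A$ be a principally polarized abelian variety of dimension $g\ge 1$ over an algebraically closed field $k$. By a \emph{theta divisor} we mean any effective divisor $\Theta$, symmetric or not, in the class of the polarization. We write $A[n]$ for the $n$-torsion subgroup and
$$\Theta(n):=\#(A[n]\cap\Theta).$$
When $k=\mathbb C$ and $\Theta$ is symmetric, $\Theta(2)$ counts the vanishing theta constants with half-integer characteristics.

Upper bounds for $\Theta(2)$ were found by Marcucci and Pirola \cite{MP} and by Auffarth, Pirola and Salvati Manni \cite{APS}. The sharp one, conjectured in \cite{MP}, was established in \cite{PS} together with the description of the extremal case.

\begin{theorem}[Pareschi--Salvati Manni]\label{main}
Assume that $\operatorname{char}k\ne2$. Every theta divisor $\Theta$ on $A$ satisfies
$$\Theta(2)\le 4^g-3^g,$$
with equality if and only if $A$ is a polarized product of elliptic curves and $\Theta$ is symmetric.
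\end{theorem}

In \cite{PS} a theorem of Kempf \cite{Ke} identifies $\Theta(2)$ with the corank of a multiplication map, which is then estimated by means of Koizumi's surjectivity theorem \cite{Ko}. The case of equality rests on the determinants of certain Fourier--Mukai transforms when $g\ge3$, and on a separate argument when $g=2$. Pareschi \cite{P} later extended this method to $n$-torsion points over $\mathbb C$, using semihomogeneous vector bundles and, for $g=2$, Seshadri constants. These are the only earlier proofs we know of.

The proof given here needs none of these tools. For a suitable divisor $B$ algebraically equivalent to $4\Theta$, a section of $\OO_A(B)$ is the same thing as a function on the finite set $A[2]$. The sections vanishing on $\Theta$ form a space of dimension $3^g$, so at least $3^g$ points of $A[2]$ lie outside $\Theta$. If there are exactly $3^g$, then the section corresponding to the characteristic function of the origin vanishes on $3^g$ translates of $\Theta$. For irreducible $\Theta$ there is room for at most four of them, so $g=1$.

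\subsection{Attribution}
The two lemmas of Section \ref{prel} are classical in substance, and are proved here to keep the note self-contained in all characteristics. The first is an algebraic form of the transformation rule for theta functions with characteristics (see \S\ref{classical}). A decomposition into characters of the same kind also underlies Kempf's theorem. The second is the decomposition theorem, which is used for the same final reduction in \cite{PS} and \cite{P}. The idea of completing $\Theta$ to a member of a larger linear system, and testing it against torsion points, goes back to \cite{MP}, where the system is $|2\Theta|$. What appears to be new is the argument of \S\ref{bound} and \S\ref{prime}.

\section{Preliminaries}\label{prel}

We denote by $t_x$ the translation by $x$, by $n_A$ the multiplication by $n$, and by $\equiv$ algebraic equivalence. For a divisor $D$ we regard $H^0(D)$ as the space of rational functions $f$ with $\dv f+D\ge0$, together with $0$. We use the following basic facts \cite[\S\S6--8, 13, 16]{Mu}.

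\begin{itemize}
\item[(a)] The map $\varphi_D\colon A\to\Pic^0A$, $x\mapsto\OO_A(t_x^*D-D)$, is a homomorphism of abelian varieties. For a theta divisor $\Theta$ it is an isomorphism, so no two of the divisors $t_x^*\Theta$, $x\in A$, are linearly equivalent.
\item[(b)] One has $n_A^*D\equiv n^2D$, and $n_A^*\alpha\cong\alpha^n$ for $\alpha\in\Pic^0A$. If $n$ is invertible in $k$, then $n_A$ is an \'etale Galois cover whose group $A[n]$ has order $n^{2g}$.
\item[(c)] If $D$ is ample, then $h^0(D)=D^g/g!$ and $\deg\varphi_D=h^0(D)^2$. In particular $h^0(D)=m^g$ if $D\equiv m\Theta$ with $m\ge1$.
\end{itemize}

Let $n\ge2$ be invertible in $k$. Only $n=2$ is needed for Theorem \ref{main}. Choose a translate $T$ of $\Theta$ which is disjoint from $A[n]$; a general translate will do, as $A[n]$ is finite. Put
$$B:=n_A^*T\equiv n^2\Theta .$$
The divisor $B$ is invariant under $A[n]$, and it is disjoint from $A[n]$ because $0\notin T$. Hence the functions in $H^0(B)$ are regular at the points of $A[n]$.

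\begin{lemma}\label{interp}
Restriction to $A[n]$ is an isomorphism from $H^0(B)$ onto the space of all functions $A[n]\to k$.
\end{lemma}

\begin{proof}
Let $a\in A[n]$. By (a) and (b) the class of the divisor $n_A^*(t_a^*T-T)$ is $\varphi_T(na)=0$. So it is the divisor of a rational function $f_a$, and $f_a\in H^0(B)$. Since neither $T$ nor $t_a^*T$ contains $0$, we can normalize $f_a$ so that $f_a(0)=1$. The divisor of $f_a$ is invariant under $A[n]$, so there is a character $\chi_a\colon A[n]\to k^*$ such that
$$t_p^*f_a=\chi_a(p)f_a\qquad\text{for all }p\in A[n].$$
Evaluating at $0$, we see that $f_a$ restricts to $\chi_a$ on $A[n]$.

If $\chi_a=\chi_b$, then $f_a/f_b$ is invariant under $A[n]$. It is therefore the pullback by $n_A$ of a rational function with divisor $t_a^*T-t_b^*T$, and $a=b$ by (a). Thus the image of the restriction map contains $n^{2g}$ distinct characters, and distinct characters are linearly independent. This proves the lemma, since source and target have dimension $n^{2g}$.
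\end{proof}

Next we recall the decomposition theorem (for $k=\mathbb C$ see \cite[Thm 4.3.1]{BL}). It is used only in \S\ref{end}.

\begin{lemma}\label{dec}
Suppose that $\Theta=D_1+D_2$ with $D_1,D_2$ effective and non-zero. Then $A\cong A_1\times A_2$, with $D_1=\Theta_1\times A_2$ and $D_2=A_1\times\Theta_2$, where the $(A_i,\Theta_i)$ are principally polarized abelian varieties of positive dimension.
\end{lemma}

\begin{proof}
Put $e_i=\varphi_\Theta^{-1}\circ\varphi_{D_i}$ and $A_i=e_i(A)$. Since $e_1+e_2=\mathrm{id}$, the endomorphisms $e_1$ and $e_2$ commute. For all $x\in A$ we have
$$t_{e_2x}^*D_1+t_{-e_1x}^*D_2=\Theta,$$
because the difference of the two sides has class $\varphi_\Theta(e_1e_2x-e_2e_1x)=0$, and $h^0(\Theta)=1$. So if $C$ is a component of $D_1$, the irreducible set $C+A_2$ lies in $\Theta$ and contains $C$, hence equals $C$. Thus $D_1$ is invariant under $A_2$, and likewise $D_2$ under $A_1$. In particular $e_1e_2=0$. Therefore $(e_1,e_2)\colon A\to A_1\times A_2$ is an isomorphism, inverse to the addition map, and the $D_i$ have the stated form. The $\Theta_i$ are non-zero and ample, and $h^0(\Theta_1)h^0(\Theta_2)=1$ by the K\"unneth formula.
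\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{ }\label{bound}
We take $n=2$ and set
$$S:=A[2]\smallsetminus\Theta,\qquad W:=H^0(B-\Theta)\subset H^0(B).$$
Since $B-\Theta\equiv3\Theta$, the space $W$ has dimension $3^g$. Since $B$ is disjoint from $A[2]$, every $f\in W$ vanishes on $A[2]\cap\Theta$. So, by Lemma \ref{interp}, restriction gives an injection
\begin{equation}\label{inj}
W\hookrightarrow\{\text{functions $A[2]\to k$ vanishing outside $S$}\}.
\end{equation}
Hence $\#S\ge3^g$, that is, $\Theta(2)\le4^g-3^g$.

\subsection{ }\label{prime}
Suppose that $\#S=3^g$, so that (\ref{inj}) is bijective. Let $\delta\in H^0(B)$ be the function which equals $1$ at the origin and $0$ at the other points of $A[2]$, and consider the effective divisor
$$D:=\dv\delta+B\equiv4\Theta.$$
Let $p\in S$. As $B$ is invariant under $A[2]$, the function $t_{-p}^*\delta$ belongs to $H^0(B)$. Its restriction to $A[2]$ is the characteristic function of $p$, which is also the restriction of an element of $W$. By Lemma \ref{interp} it follows that $t_{-p}^*\delta\in W$, that is, $t_{-p}^*D\ge\Theta$. Thus
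$$D\ge t_p^*\Theta\qquad\text{for all }p\in S.$$
If $\Theta$ is a prime divisor, then the $t_p^*\Theta$ are distinct prime divisors by (a), so $D\ge\sum_{p\in S}t_p^*\Theta$. Intersecting with $\Theta^{g-1}$ we get
\begin{equation}\label{degree}
4\ge3^g,
\end{equation}
and therefore $g=1$.

\subsection{ }\label{end}
We now show, by induction on $g$, that $\#S=3^g$ implies
\begin{equation}\label{product}
A\cong E_1\times\dots\times E_g,\qquad\Theta=\sum_{i=1}^g\mathrm{pr}_i^*(z_i),\qquad z_i\in E_i[2],
\end{equation}
where the $E_i$ are elliptic curves. For $g=1$ this is clear, since $\Theta$ is a point. For $g\ge2$ the divisor $\Theta$ is not prime, by \S\ref{prime}. So $A$ splits as in Lemma \ref{dec}, and $S=S_1\times S_2$ with $S_i=A_i[2]\smallsetminus\Theta_i$. By \S\ref{bound} we have $\#S_i\ge3^{\dim A_i}$. Hence equality holds for both factors, and the inductive hypothesis gives (\ref{product}).

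Conversely, if (\ref{product}) holds then $S=\prod_i(E_i[2]\smallsetminus\{z_i\})$ has $3^g$ elements. Finally, the theta divisors of a polarized product of elliptic curves are the divisors $\sum_i\mathrm{pr}_i^*(z_i)$ with $z_i\in E_i$, and such a divisor is symmetric exactly when all the $z_i$ are 2-torsion points. This proves Theorem \ref{main}.\qed

\section{Variants, questions and remarks}

\subsection{ }
The same argument gives the following statement, conjectured in \cite{APS} and proved over $\mathbb C$ in \cite[Thm C]{P}.

\begin{theorem}\label{ntor}
Let $n\ge2$ be invertible in $k$. Every theta divisor $\Theta$ on $A$ satisfies
$$\Theta(n)\le n^{2g}-(n^2-1)^g,$$
with equality if and only if $A$ is a product of elliptic curves $E_i$ and $\Theta=\sum_i\mathrm{pr}_i^*(z_i)$ with $z_i\in E_i[n]$.
\end{theorem}

\begin{proof}
In Section \ref{proof} replace 2-torsion by $n$-torsion, $4$ by $n^2$ and $3$ by $n^2-1$, and omit the final remark on symmetry. Inequality (\ref{degree}) becomes $n^2\ge(n^2-1)^g$. This still forces $g=1$, because $n^2-1>n$.
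\end{proof}

\subsection{ }
The count of \S\ref{bound} is not limited to theta divisors.

\begin{corollary}
Let $n$ be as above, and let $F\equiv m\Theta$ be an effective divisor with $1\le m<n^2$. Then
$$\#(A[n]\cap F)\le n^{2g}-(n^2-m)^g.$$
\end{corollary}

\begin{proof}
The space $H^0(B-F)$ has dimension $(n^2-m)^g$. By Lemma \ref{interp} it injects into the space of functions on $A[n]$ which vanish on $A[n]\cap F$.
\end{proof}

This bound is attained on a product of elliptic curves by $F=\sum_i\mathrm{pr}_i^*Z_i$, where $Z_i$ consists of $m$ distinct points of $E_i[n]$.

\subsection{ }\label{classical}
Over $\mathbb C$ the objects in the proof are explicit. Let $n=2$ and let $T$ be given by $\theta(z+c)=0$, where $\theta$ is Riemann's theta function and $c\in\mathbb C^g$ is general. Up to constants, the $f_a$ are the quotients $\theta[\varepsilon](2z+c)/\theta(2z+c)$, where $\varepsilon$ runs over the $4^g$ half-integer characteristics. The divisor $D$ of \S\ref{prime} has equation
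$$\sum_\varepsilon\frac{\theta[\varepsilon](2z+c)}{\theta[\varepsilon](c)}=0.$$

\subsection{ }
For irreducible $\Theta$ over $\mathbb C$, Pareschi and Salvati Manni \cite[\S4]{PS} suggest that the maximum of $\Theta(2)$ is the hyperelliptic value $4^g-\binom{2g+1}{g}$. We do not settle this question. By Lemma \ref{interp}, the excess $\#S-3^g$ is the dimension of the space of functions in $H^0(B)$ vanishing on $A[2]\cap\Theta$, modulo $W$. One may ask whether this dimension can be estimated directly.

\begin{thebibliography}{APS}

\bibitem[APS]{APS} R. Auffarth, G. P. Pirola and R. Salvati Manni, \emph{Torsion points on theta divisors}, Proc. Amer. Math. Soc. \textbf{145} (2017), 89--99.

\bibitem[BL]{BL} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem[Ke]{Ke} G. Kempf, \emph{Multiplication over abelian varieties}, Amer. J. Math. \textbf{110} (1988), 765--773.

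\bibitem[Ko]{Ko} S. Koizumi, \emph{Theta relations and projective normality of abelian varieties}, Amer. J. Math. \textbf{98} (1976), 865--889.

\bibitem[MP]{MP} V. O. Marcucci and G. P. Pirola, \emph{Points of order two on theta divisors}, Rend. Lincei Mat. Appl. \textbf{23} (2012), 319--323; erratum, ibid. \textbf{27} (2016), 249--250.

\bibitem[Mu]{Mu} D. Mumford, \emph{Abelian varieties}, 2nd ed., Oxford University Press, 1974.

\bibitem[P]{P} G. Pareschi, \emph{Torsion points on theta divisors and semihomogeneous vector bundles}, Algebra Number Theory \textbf{15} (2021), no. 6; arXiv:2007.12252.

\bibitem[PS]{PS} G. Pareschi and R. Salvati Manni, \emph{2-torsion points on theta divisors}, arXiv:1907.07084.

\end{thebibliography}

\end{document}
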